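# The optimal coefficient in the lower bound for the rank three Clifford index

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $C$ be a smooth complex projective curve of genus $g$. For a vector bundle $G$ put
$$\operatorname{Cl}(G)=\deg G-2h^0(G)+2\operatorname{rk}G .$$
Let $\gamma_n$ be the minimum of $\operatorname{Cl}(G)/n$ over semistable bundles of rank $n$ with $\mu(G)\le g-1$ and $h^0(G)\ge 2n$. This index is written $\gamma_n'$ in [LN2] and $\operatorname{Cliff}_n(C)$ in [LN3]. Thus $\gamma=\gamma_1$ is the classical Clifford index. Let $d_r$ be the least degree of a line bundle with $h^0\ge r+1$, and let $k=d_1$ be the gonality.

**Previous results.** For $\gamma\ge3$, Lange and Newstead [LN2] proved $\gamma_3\ge\min\{d_9/3-2,\ (2\gamma_2+1)/3\}$. This was improved by Lange, Mercat and Newstead [LMN, proof of Theorem 4.6] when $\gamma_2<\gamma$, and by Lange and Newstead [LN3, Theorem 4.1] when $\gamma_2=\gamma$. Together these give
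$$\gamma_3\ge\min\Big\{\frac{d_9}3-2,\ \frac{2\gamma_2+2}3\Big\}.\tag{1}$$
To my knowledge, (1) is the best bound known for arbitrary curves. Exact values are known for special curves, notably smooth plane curves and sections of K3 surfaces of Picard rank one (Feyzbakhsh–Li [FL]).

**New results.** We raise the coefficient $2/3$ to $8/9$ and show that $8/9$ is optimal.

**Theorem A.** *If $\gamma\ge3$, then*
$$\gamma_3\ge\min\Big\{\gamma_2,\ \frac{d_9}3-3,\ \frac{8\gamma-11}9\Big\},\tag{a}$$
$$\gamma_3\ge\min\Big\{\gamma_2,\ \frac{d_8}3-3,\ \gamma-1\Big\}.\tag{b}$$
*If $\gamma\ge5$, then also*
$$\gamma_3\ge\min\Big\{\gamma_2-\frac13,\ \frac{d_9}3-2,\ \frac{2\gamma+2}3\Big\}.\tag{c}$$

Bound (a) exceeds (1) whenever $\gamma\ge9$ and $d_9>2\gamma_2+11$. It loses $1$ in the $d_9$ term, and I do not know whether this loss can be removed. Bound (c) has no such loss and implies (1). By (b), Mercat's conjectured equality $\gamma_3=\gamma$ holds to within $1$ whenever $\gamma_2=\gamma$ and $d_8\ge3\gamma+6$.

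**Theorem B.** *For every prime $m$ there is a curve with*
$$\gamma=\gamma_2=\frac{d_9}3-2=6m-2,\qquad \gamma_3=\frac{8\gamma-2}9=\frac{d_8}3-2 .$$

So, whatever additive constants are allowed, $8/9$ cannot be increased in (a), and $d_8$ cannot be replaced by $d_9$ in (b).

The main new ingredient needs no stability hypothesis.

**Theorem C.** *Let $E$ have rank $3$, and let $V\subset H^0(E)$ have dimension $6$. Assume:*

$(*)$ *every $2$-dimensional subspace of $V$ generates a subsheaf of rank $2$, and every $4$-dimensional subspace generates a subsheaf of rank $3$.*

*Let $W$ be the image of $\Lambda^3V\to H^0(\det E)$. If $\dim W\le9$, then $\deg E\ge 8k/3$. If $\dim W\le8$, then $\deg E\ge3k$. Consequently*
$$\deg E\ge\min\{d_9,\,8k/3\}\quad\text{and}\quad \deg E\ge\min\{d_8,\,3k\}.$$

When $\dim W\le9$, the dimension count of Paranjape and Ramanan produces two nets on $C$, as in the extensions studied in [Mu, LMN, LN3]. Adding their degrees gives the coefficient $2/3$. We go further by using the Plücker relations between the nets and the rest of $W$.

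**Quoted facts.** We use the following, in addition to standard results.

* By [LN1], $\min\{\gamma,d_4/2-2\}\le\gamma_2\le\gamma\le(g-1)/2$. Also $d_r<d_{r+1}$ and
$$\min\{\gamma+2r,\ g+r-1\}\le d_r\le g+r-\lfloor g/(r+1)\rfloor .$$
* By [PR, Lemma 3.9], if $E$ has rank $n\ge2$, $h^0(E)=n+s$ with $s\ge1$, and no proper subbundle $F$ has $h^0(F)>\operatorname{rk}F$, then $\deg E\ge d_{ns}$.
* By [MS], for $0<r<\operatorname{rk}E$ there is a subbundle $F$ of rank $r$ with $\mu(E/F)-\mu(F)\le g$.

## 2. Proof of Theorem C

### 2.1 Preliminaries

Let $\mathbb K=\mathbb C(C)$. For a nonzero finite-dimensional subspace $U\subset\mathbb K$, let $\deg U$ be the degree of the line bundle it generates. This degree is monotone under inclusion, additive on products, and invariant under multiplication by $\mathbb K^*$. It is at least $k$ if $\dim U\ge2$.

**Lemma 1.** *Let the entries of $y\in\mathbb K^3$ span a $3$-dimensional space of degree $b$. Let $U$ be a space of ternary forms of degree $m$ without common factor, whose zero scheme has length at most $\lambda$. Then $\deg U(y)\ge mb-\lambda(b-k)$.*

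*Proof.* The ideal sheaf of the zero scheme contains a product of $\lambda$ maximal ideals. Each maximal ideal pulls back under $y:C\to\mathbb P^2$ to a divisor of degree at most $b-k$, because the lines through a point give a pencil on $C$. ∎

We also use the Hilbert–Burch theorem. Suppose the maximal minors of a homogeneous $r\times(r+1)$ matrix of ternary forms have no common factor. Then they generate a saturated ideal whose syzygies are generated by the rows. If the minors have degrees $\alpha_i$ and these syzygies have degrees $\beta_j$, the zero scheme has length $\frac12(\sum\beta_j^2-\sum\alpha_i^2)$. We need four cases:

| $\alpha$ | $\beta$ | length |
|---|---|---|
| $3,3,3$ | $4,5$ | $7$ |
| $4,4,4$ | $6,6$ | $12$ |
| $4,4,4,5$ | $5,6,6$ | $12$ |
| $3,5,5,5$ | $6,6,6$ | $12$ |

A vector of forms is *primitive* if its entries have no common factor. We write $[y]$ for the matrix of $u\mapsto y\times u$, and $\varepsilon_i$ for the standard basis vectors. The following hold for polynomial identities in $y$.

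**(K1)** A vector of forms orthogonal to $y$ is $u\times y$ for some vector of forms $u$.

**(K2)** Let $M$ be a $3\times3$ matrix of forms with $My=M^Ty=0$. If the entries are linear, then $M\in\mathbb C[y]$, meaning that $M$ is a constant multiple of the matrix $[y]$. If they are quadratic, then $M=[y]B[y]$ with $B$ constant.

Here (K1) is exactness of the Koszul complex. The two spaces in (K2) are $H^0(\Omega(2)\otimes\Omega(1))$ and $H^0(\Omega(2)\otimes\Omega(2))$ on $\mathbb P^2$. The sequence $0\to\mathcal O(-1)\to\mathcal O^3\to\Omega(2)\to0$ identifies them with $H^1(\Omega)=\mathbb C$ and $H^0(\Omega(2))^{\otimes2}$.

### 2.2 Plücker coordinates

Trivialise $E$ generically, so that $V\subset\mathbb K^3$ and $W\subset\mathbb K$. In this section put $d=\deg W\le\deg E$. We must exclude two cases:

* **Case I:** $\dim W\le9$ and $d<8k/3$.
* **Case II:** $\dim W\le8$ and $d<3k$.

Since $G(3,6)$ has dimension $9$, there is a basis $e_1,e_2,e_3,f_1,f_2,f_3$ of $V$ with $e_1\wedge e_2\wedge e_3=0$ in $W$. By $(*)$, the $e_i$ span a plane $F\subset\mathbb K^3$. With indices modulo $3$, put
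$$x_i=e_{i+1}\wedge e_{i+2}\in\Lambda^2F\cong\mathbb K,\qquad y_j=f_j\bmod F\in\mathbb K^3/F\cong\mathbb K,$$
$$\Phi_{ij}=e_i\wedge f_{j+1}\wedge f_{j+2},\qquad \delta=f_1\wedge f_2\wedge f_3 .$$
By $(*)$, the $x_i$ are linearly independent over $\mathbb C$, and so are the $y_j$. With compatible trivialisations, $W$ is spanned by $W_1=\langle x_iy_j\rangle$, the $\Phi_{ij}$, and $\delta$. The Plücker relations give
$$\Phi y=0,\qquad x^T\Phi=0,\qquad \operatorname{cof}\Phi=\delta\,xy^T.\tag{2}$$
In terms of the rows $\Phi_i$, the last relation reads $\Phi_{i+1}\times\Phi_{i+2}=\delta x_iy$.

To check (2) directly, split $\mathbb K^3=F\oplus\mathbb K$, write $f_j=(\bar f_j,y_j)$, and put $\psi_i=(e_i\wedge\bar f_j)_j$. Then $\Phi_i=\psi_i\times y$, $\sum x_i\psi_i=0$, and $\det(\psi_{i+1},\psi_{i+2},y)=\delta x_i$.

We may make linear changes of the coordinates $x$ and $y$, with $\Phi$ transforming contragrediently. We may rescale $x$ or $y$ by $\mathbb K^*$, rescaling $\Phi,\delta,W$ accordingly. We may also add constant combinations of the $e_i$ to the $f_j$. This last operation, a *modification*, replaces $\Phi$ by $\Phi+[x]B[y]$ for an arbitrary constant matrix $B$. Equivalently,
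$$\Phi_i\longmapsto\Phi_i+(x_{i+1}u_{i+2}-x_{i+2}u_{i+1})\times y,\qquad u_1,u_2,u_3\in\mathbb C^3.\tag{3}$$

**(N)** After any of these operations, no row or column of $\Phi$ is zero.

Indeed, if $\Phi_i=0$, then $e_i,f_1,f_2,f_3$ span at most a plane. If, say, the third column is zero, then $\delta=0$ by (2), so $f_1\wedge f_2\wedge V=0$ and $f_1\wedge f_2=0$. Both contradict $(*)$.

From now on we use only the description of $W$, these operations, (2) and (N). All are symmetric under $(x,y,\Phi)\mapsto(y,x,\Phi^T)$. So we may assume
$$b:=\deg\langle y_j\rangle\ \le\ a:=\deg\langle x_i\rangle .$$
As $a+b\le d$, we have $b<4k/3$ in Case I and $b<3k/2$ in Case II.

Let $X,Y\subset\mathbb P^2$ be the images of $C$ under $x,y$. Projection from a point of $Y$ gives $k\le b(1-1/\deg Y)$. If $X$ were a conic, then $a\ge2k$ and $d\ge3k$. Hence
$$\deg X\ge3,\qquad \deg Y\ge4,\qquad \deg Y\ge5\ \text{ in Case I}.$$
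We use repeatedly that a form of degree less than $\deg Y$ which vanishes at $y$ is identically zero. Write $S_i$ for the space of forms of degree $i$ in $y$.

### 2.3 Three lemmas

Say a subspace of $W$ has *type* $(m,\lambda)$ if it equals $\rho\,U(y)$, with $\rho\in\mathbb K^*$ and $U$ as in Lemma 1. Types $(3,3)$, $(4,8)$ and $(5,12)$ give $d\ge3k$, $d\ge8k-4b$ and $d\ge12k-7b$ respectively. Therefore:

**(F)** Type $(3,3)$ never occurs, even with $x$ in place of $y$. In Case I, types $(4,8)$ and $(5,12)$ do not occur.

Call the data *diagonal* if $x=y$ after a change of coordinates and rescaling.

**Lemma 2.** *Let $h$ be a vector of forms of degree $e$. The data are diagonal in each of the following situations:*

* *$e\le2$, and $x$ is proportional to $h(y)\neq0$ or $y$ is proportional to $h(x)\ne0$;*
* *we are in Case I, $e=3$, and $x$ is proportional to $h(y)\ne0$.*

*Proof.* Cancel common factors. The entries of $h$ are linearly independent, so $e\ge1$, and $e=1$ is the diagonal case. Two general combinations of the entries define a complete intersection whose ideal contains only two independent forms of degree $e$. So the zero scheme of $h$ has length at most $e^2-1$. For $e=2$ or $3$, the space $W_1$ then has type $(3,3)$ or $(4,8)$, contrary to (F). ∎

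**Lemma 3.** *If a subspace of $W$ of dimension at least $7$ lies in $\rho\,\mathbb C(Y)$ for some $\rho\in\mathbb K^*$, then $\deg Y\ge7$.*

*Proof.* Suppose $n=\deg Y\in\{4,5,6\}$, and let $\nu=b/n$ be the degree of $C\to Y$. If $Y$ is singular, then $k\le\nu(n-2)\le2b/3$, which is false.

If $Y$ is smooth, a line bundle on $Y$ with $h^0\ge7$ has degree at least $3(n-1)$. This follows from Riemann–Roch and, for $n=6$, the absence of a $g^1_4$. Then $d\ge3\nu(n-1)\ge3k$, which is also false. ∎

**Lemma 4.** *Suppose $S_2+\eta S_1\subset W$ with $\eta\in\mathbb K\setminus S_1$. Then we are in Case I, and:*

1. *if $p(y)\eta=q(y)$ for forms of degrees $i\le3$ and $i+1$, then $p=q=0$;*
2. *$W=S_2\oplus\eta S_1$ and $\eta^2\notin W$.*

*Proof.* Consider a nontrivial relation as in part 1, with $i\le1$ in Case II. Then $p\ne0$. After cancelling common factors we have $i\ge1$, since $\eta\notin S_1$. The space $S_2+\eta S_1=p^{-1}(pS_2+qS_1)$ has type $(i+2,\,i(i+1))$, contrary to (F). In particular $S_2+\eta S_1$ has dimension $9$. So we are in Case I, this space is $W$, and part 1 holds.

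If $\eta^2\in W$, then $U=S_1+\mathbb C\eta$ satisfies $U^2=W$. Thus $U$ maps $C$ nondegenerately into a quadric of rank $3$ or $4$ in $\mathbb P^3$. The rulings give $\deg U\ge2k$, so $d\ge4k$, a contradiction. ∎

### 2.4 The diagonal case

Suppose $x=y$, so that $W_1=S_2$. We first show that
$$\eta S_1\subset W\ \Longrightarrow\ \eta\in S_1.\tag{4}$$
Otherwise Lemma 4 gives $\Phi=Q+\eta A$, with $Q$ quadratic and $A$ linear in $y$. By (2) and Lemma 4(1), both matrices satisfy the hypothesis of (K2). After a modification, $\Phi=t\eta[y]$ with $t\in\mathbb C$, and $t\neq0$ by (N). Then $\delta=t^2\eta^2\in W$, contrary to Lemma 4.

The skew matrix $\Phi-\Phi^T$ kills $y$, so it equals $\eta[y]$ for some $\eta$. By (4), $\Phi$ is symmetric modulo $S_2$. Write
$$\Phi=Q(y)+\sum_{i=1}^jz_iA_i .$$
Here $Q$ is quadratic, the $z_i\in W$ are independent modulo $S_2$, and the $A_i$ are independent constant symmetric matrices. We have $j\le\dim W-6$. Also $j\ge1$, by (K2) and (N). Finally, (2) gives
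$$\sum z_iA_iy=-Q(y)y.\tag{5}$$

**Suppose the polynomial matrix $(A_1y|\cdots|A_jy)$ has rank $j$.** Cramer's rule, applied to $j$ of the equations (5), gives $z_i=N_i(y)/\Delta(y)$. Cancel the common factor of $\Delta,N_1,\dots,N_j$, and put $r=\deg\Delta$. Then $1\le r\le j$.

By Bézout's theorem, $S_2+\langle z_i\rangle$ has type $(r+2,\,r(r+2))$. If $r=3$, nothing was cancelled, and Hilbert–Burch gives type $(5,12)$. So (F) leaves only Case II with $r=j=2$. There $W=S_2+\langle z_1,z_2\rangle$, and Lemma 3 gives $\deg Y\ge7$.

The matrix of quartics $\Psi=\Delta Q+N_1A_1+N_2A_2$ now satisfies $\Psi y=\Psi^Ty=0$ identically. Hence $\operatorname{cof}\Psi=P\,yy^T$ for a sextic $P$. On $C$ we have $P=\Delta^2\delta$. Since $\delta\in W$, we also have $\delta=N/\Delta$ for a quartic $N$. Thus $P=\Delta N$ identically, and
$$\operatorname{cof}(N_1A_1+N_2A_2)\equiv0\pmod\Delta .$$
A pencil of symmetric matrices cannot consist of matrices of rank one. So some entry of $\operatorname{cof}(t_1A_1+t_2A_2)$ is a nonzero binary quadratic form. Factoring it, we find a nontrivial combination of $N_1,N_2$ that shares a factor with $\Delta$. The corresponding combination $z\notin S_2$ of $z_1,z_2$ is a cubic divided by a linear form. Then $S_2+\mathbb Cz$ has type $(3,3)$, contrary to (F).

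**Suppose the rank is less than $j$.** Then every point of $\mathbb P^2$ is a singular point of some conic in the system $\mathcal A=\langle A_i\rangle$. By Bertini's theorem, the general member is smooth off the base locus. The remaining members form a family of dimension at most one, so $\mathcal A$ contains infinitely many double lines. The squares of three independent linear forms span no further square. Hence $\mathcal A$ is the space of all quadratic forms in two variables. We may assume that the common kernel of the $A_i$ is exactly $\mathbb C\varepsilon_3$.

The entries of $\Phi_3$ then lie in $S_2$. By (K1) and (3), we may arrange $\Phi_3=y_3\,v\times y$ with $v\in\mathbb C^3$. We have $v\notin\mathbb C\varepsilon_3$: otherwise the identity $y_3\varepsilon_3\times y=-(y_1\varepsilon_1+y_2\varepsilon_2)\times y$ would let us modify $\Phi_3$ to zero.

As $\Phi_i\cdot y=0$, we have $\Phi_i\times\Phi_3=-y_3(\Phi_i\cdot v)\,y$. So (2) gives
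$$(\delta/y_3)\,y=(-\Phi_2\cdot v,\ \Phi_1\cdot v,\ \delta)\in W^3 .$$
By (4), $\delta/y_3\in S_1$. Thus $\Phi v$ has entries in $S_2$, so $A_iv=0$ for all $i$. This contradicts $v\notin\mathbb C\varepsilon_3$.

From now on the data are not diagonal.

### 2.5 Regular rows

Call a constant linear combination of the rows of $\Phi$ *regular* if it equals $(Bx)\times y$ for a constant matrix $B$.

**Lemma 5.** *The regular combinations form a space of dimension at most one.*

*Proof.* Otherwise we may assume that $\Phi_1$ and $\Phi_2$ are regular. Using (3), remove their $x_3$ terms and symmetrise the remaining coefficients. This gives
$$\Phi_i=\partial_iv\times y\qquad(i=1,2),$$
where $v$ is a vector of quadratic forms in $x_1,x_2$.

The vector $v$ has no zero on $\mathbb P^1$. If it had one, we could take it to be $(1:0)$. Then $\partial_1v$ would be $x_2$ times a constant vector, and (3) would make $\Phi_1$ zero.

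By (2),
$$x_3\Phi_3=-2\,v\times y,\qquad x_3\delta=(\partial_1v\times\partial_2v)\cdot y.\tag{6}$$
Let $H$ be the space of vectors of quadratic forms in $x$ spanned by

* all vectors divisible by $x_3$;
* the vectors $u\times v$ with $u\in\mathbb C^3$;
* the vector $\partial_1v\times\partial_2v$.

Up to linear changes of coordinates, $v$ is $(x_1^2,x_1x_2,x_2^2)$ or $(x_1^2,x_2^2,0)$. The last vector in the list is then $(2x_2^2,-4x_1x_2,2x_1^2)$ or $(0,0,4x_1x_2)$, which is not of the form $u\times v$. So $\dim H=9+3+1=13$.

Every $s\in H$ satisfies $s\cdot v\equiv0\pmod{x_3}$. By (6), the formula $s\mapsto s(x)\cdot y/x_3$ defines a linear map $H\to W$. Its kernel $K$ has
$$\dim K\ge13-\dim W\ge4 .$$

Let $r$ be the rank of $K$ over the field of rational functions in three variables. Since $\dim K>r$, Cramer's rule shows:

$(\dagger)$ the $r$-fold wedge products of elements of $K$ are not all constant multiples of one of them.

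**The case $r=1$.** All elements of $K$ are multiples of one primitive vector $s_0$, which is constant because $\dim K\ge4$. As $\deg X\ge3$, we get $s_0\cdot y=0$. This is impossible.

**The case $r=3$.** The determinants of triples in $K$ are sextics, divisible by $x_3$ and by the equation of $X$. By $(\dagger)$ their greatest common divisor has degree at most $5$. So $\deg X\le4$, and some determinant vanishes only simply along $X$. The corresponding matrix has rank $2$ at the generic point of $X$ and kills $y$. Hence $\mathbb C(Y)\subset\mathbb C(X)$, and $b/\deg Y\ge a/\deg X$. Since $b\le a$ and $\deg Y\ge4$, we get $\deg Y=4$ and $\mathbb C(X)=\mathbb C(Y)$.

We show at the start of §2.6, without using the present lemma, that $\dim W_1\ge8$. So this contradicts Lemma 3.

**The case $r=2$.** For $s,s'\in K$ write $s\times s'=\Delta_{s,s'}\,h$, where $h$ is a fixed primitive vector of degree $e$. By $(\dagger)$, $e\le3$ and the greatest common divisor of the $\Delta_{s,s'}$ has degree at most $3-e$. Also
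$$\Delta_{s,s'}\,(h\times v)\equiv0\pmod{x_3}.\tag{7}$$
If $e=0$, this shows that $x_3$ divides every $\Delta_{s,s'}$. So for every value of $e$, the equation of $X$ fails to divide some $\Delta_{s,s'}$. Therefore $y$ is proportional to $h(x)$. The entries of $h$ are thus independent, and Lemma 2 gives $e=3$.

The $\Delta_{s,s'}$ are now linear forms. Since $\dim G(2,K)\ge4$, there are independent $s,s'\in K$ with $s\times s'=0$. They are multiples of a primitive vector $s_0$ with $s_0\cdot h=0$, and $s_0$ must have degree one. For each $s\in K$, the vector $s_0\times s$ is a constant multiple of $h$. It is zero only if $s$ is a multiple of $s_0$. So $\dim K=4$, which puts us in Case I, and $h=s_0\times s_1$ for some $s_1\in K$.

By Hilbert–Burch, $h$ defines a scheme $Z$ of length $7$ lying on exactly $8$ independent quartics.

Some $\Delta_{s,s'}$ is prime to $x_3$, so (7) gives $h\times v\equiv0\pmod{x_3}$. Hence
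$$U=\{s\cdot h/x_3:\ s\in H\}$$
is a space of quartic forms. It has dimension $13-4=9$ and contains the quartics through $Z$. So it defines a proper subscheme of $Z$, of length at most $6$. A multiple of $U(x)$ lies in $W$. Lemma 1 and the inequality $a\le d-k$ give
$$d\ge4a-6(a-k)\ge6k-2(d-k).$$
Thus $d\ge8k/3$, a contradiction. ∎

### 2.6 End of the proof

Call a nonzero vector of forms $p$ a *relation* if $x\cdot p(y)=0$ on $C$. There are no constant relations, so linear relations are primitive. Two independent linear relations $p,p'$ would make $x$ proportional to $(p\times p')(y)\ne0$, contrary to Lemma 2. Hence $\dim W_1\ge8$.

Consider a combination of rows of $\Phi$ with entries in $W_1$, and express these entries as bilinear forms in $x,y$. Its scalar product with $y$ is a polynomial $x\cdot p(y)$, where $p$ is zero or a quadratic relation. If $p=0$, the combination is regular by (K1). The same holds if $p$ is a multiple of a linear relation, since we can then change the bilinear expressions to make $p=0$.

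**Suppose $\dim W_1=9$.** Then we are in Case I and $W=W_1$. Lemma 5 gives two independent quadratic relations $p,p'$. They are primitive, as there is no linear relation. So $x$ is proportional to $(p\times p')(y)\neq0$. By Lemma 2, the quartics $p\times p'$ have no common factor. By Hilbert–Burch, $W$ has type $(5,12)$, contrary to (F).

**Suppose $\dim W_1=8$.** Let $p_0$ be the linear relation. A quadratic relation $p\notin S_1p_0$ makes $x$ proportional to $h(y)\neq0$, where $h=p_0\times p$ is cubic.

In Case II we have $W=W_1$. Lemma 5 gives quadratic relations $p,p'$ that are independent modulo $S_1p_0$. By Lemma 2, $h=p_0\times p$ is primitive, so its syzygies are generated by $p_0$ and $p$. Hence $p'\cdot h$ is a nonzero quintic vanishing on $Y$. This contradicts Lemma 3.

In Case I, Lemma 2 shows that all quadratic relations lie in $S_1p_0$. So every combination of rows with entries in $W_1$ is regular. By Lemma 5,
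$$W=W_1\oplus\mathbb Cz,\qquad \Phi\equiv zA\pmod{W_1},$$
where $A$ is a constant matrix of rank at least $2$. Choose coordinates so that the first two rows of $A$ are $\varepsilon_1,\varepsilon_2$. Then $\Phi y=0$ gives $zy_i=x\cdot p_i(y)$ for $i=1,2$, with $p_i$ quadratic. Thus $(x,z)$ is killed by the $3\times4$ matrix with rows
$$(p_0,0),\qquad(p_1,-y_1),\qquad(p_2,-y_2).$$
Up to sign, its maximal minors are one quintic and the entries of $p_0\times(y_2p_1-y_1p_2)$.

If these quartics are not all zero, then $(x,z)$ is proportional to the vector of signed minors. The quartics have no common factor by Lemma 2. So $W$ has type $(5,12)$, contrary to (F).

Hence $y_2p_1-y_1p_2=q\,p_0$ for a quadratic form $q$. Changing $p_1,p_2$ by elements of $S_1p_0$, we may assume $q=ty_3^2$ with $t\in\mathbb C$. If $t=0$, then $y_1$ divides $p_1$ and $z\in W_1$, which is false. So the entries of $p_0$ lie in $\langle y_1,y_2\rangle$.

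After a change of the $x$ coordinates, $x\cdot p_0=x_1y_2-x_2y_1$. Then $y_1$ divides the polynomial $x\cdot p_1-ty_3^2x_1$, so
$$z\equiv ty_3^2x_1/y_1\pmod{W_1}.$$
Rescale $x$ so that $x=(y_1,y_2,\eta)$. Now $z\equiv ty_3^2$ and $W=S_2+\eta S_1$. Also $\eta\notin S_1$, since the data are not diagonal. So Lemma 4 applies.

The equation $x^T\Phi=0$ gives three cubic forms in $y_1,y_2,y_3,\eta$ that vanish on $C$ and have degree at most $2$ in $\eta$. Their coefficients of $y_3^2$ are the entries of $t\,x^TA$. Since $\operatorname{rk}A\ge2$, two of these cubics are linearly independent. Write them as
$$G_i=\alpha_i(y)\eta^2+\beta_i(y)\eta+\zeta_i(y),\qquad i=1,2.$$
By Lemma 4(1), $\alpha_i\ne0$ and $\alpha_2G_1=\alpha_1G_2$ identically. The linear forms $\alpha_1,\alpha_2$ are therefore not proportional, and $\alpha_1$ divides $G_1$. The equation $G_1/\alpha_1=0$ gives $\eta^2\in W$, contrary to Lemma 4(2). This proves Theorem C. ∎

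## 3. Proof of Theorem A

Assume $\gamma\ge3$, so $g\ge7$ and $k\ge\gamma+2$. Let $E$ compute $\gamma_3$. Write
$$d=\deg E\le3g-3,\qquad h^0(E)=3+s\ \ (s\ge3),\qquad c=3\gamma_3=d-2s .$$
We use that $\operatorname{Cl}(E)\ge\operatorname{Cl}(G)+\operatorname{Cl}(E/G)$ for any subbundle $G$, and that $\operatorname{Cl}(G)=\operatorname{Cl}(\omega_C\otimes G^*)$. The next lemma refines the maximal subbundle argument of [LN2, §3].

**Lemma 6.** *Assume one of the following:*

* *(i) $c<3\gamma_2$ and $c\le g-2$;*
* *(ii) $c<3\gamma_2-1$ and $c\le g$.*

*Then every line subbundle of $E$ has $h^0\le1$, and every rank $2$ subbundle has $h^0\le3$.*

*Proof.* Let $G$ be a proper subbundle of maximal slope. Put $Q=E/G$ and $r=\operatorname{rk}Q$. Both $G$ and $Q$ are semistable: a destabilising line subbundle of $Q$ would have a preimage of slope greater than $\mu(G)$.

If $h^0(G)/\operatorname{rk}G\ge h^0(E)/3$, then $\gamma_{\operatorname{rk}G}\le c/3<\gamma_2\le\gamma$, which is absurd. Hence $h^0(Q)\ge2r$. If $\mu(Q)\le g-1$ or $h^1(Q)\ge2r$, it follows that $\operatorname{Cl}(Q)\ge r\gamma_r>rc/3$. Otherwise duality gives
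$$\operatorname{Cl}(Q)\ge r(2g-2-\mu(Q))-2r+2.\tag{8}$$

Suppose $r=2$. By [MS], $\mu(Q)\le(d+g)/3$. So the right side of (8) is at least $4g/3-4\ge2g/3\ge2c/3$. In either case $\operatorname{Cl}(G)\le c/3<\gamma_2\le\gamma$. Thus $h^0(G)\le1$ and $\deg G<\gamma_2$.

Suppose $r=1$. By [MS], the right side of (8) is at least $(4g-6-d)/3$. Since $d+c$ is even, we have $d+c\le4g-6$ under (i), and $d+c\le4g-4$ under (ii). So $\operatorname{Cl}(Q)\ge c/3$ under (i), and $\operatorname{Cl}(Q)\ge(c-2)/3$ under (ii). Either way $\operatorname{Cl}(G)<2\gamma_2$. Thus $h^0(G)\le3$ and $\deg G<2\gamma_2+2$.

Every proper subbundle therefore has slope less than $\gamma_2+1<k$. This settles line subbundles. A semistable rank $2$ subbundle with $h^0\ge4$ would have $\operatorname{Cl}<2\gamma_2$, which is impossible. An unstable one is an extension of line bundles of degree less than $k$, so it has $h^0\le2$. ∎

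**Lemma 7.** *Assume the conclusion of Lemma 6. If $s\ge10$, then $c\ge d_9-9$. If $s\le9$, then*
$$c\ge\min\{d_9,\,8k/3\}-9\quad\text{and}\quad c\ge\min\{d_8,\,3k\}-9 .$$

*Proof.* In $G(r,r+q)$, the $r$-planes meeting a given subspace of dimension $q+1-e$ nontrivially form a Schubert variety of class $\sigma_e$, for $1\le e\le q$. By Pieri's rule, $\sigma_e^m\ne0$ when $em\le rq$: fill the $r\times q$ rectangle row by row, $e$ boxes at a time. So any $m$ such Schubert varieties have a common point.

For $p\in C$, choose an $s$-dimensional subspace $K_p\subset H^0(E(-p))$.

Let $s\ge10$. Take $r=e=2$ and $q=m=s+1$. We obtain a $2$-dimensional subspace of $H^0(E)$ meeting $K_p$ for $s+1$ distinct points $p$. It generates a subsheaf of rank $2$, whose saturation $F$ has degree at least $s+1$. Since $h^0(E/F)\ge s$,
$$d\ge s+1+d_{s-1}\ge d_9+2s-9 .$$

Let $s\le9$, and put $j=s-3\le6$. Take $r=j$, $q=6$, $e=4$ and $m=\lfloor3j/2\rfloor$. We obtain a $j$-dimensional subspace of $H^0(E)^*$ meeting $K_p^\perp$ for $m$ distinct points $p$. Its annihilator $V$ has dimension $6$, satisfies $(*)$, and fails to generate $E$ at these points. So $V$ generates a rank $3$ bundle $E'$ of degree at most $d-m$. Hence
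$$c=d-6-2j\ge\deg E'-6-\lceil j/2\rceil\ge\deg E'-9 .$$
Now apply Theorem C to $(E',V)$. ∎

**Proof of (a).** Suppose (a) fails. Then $c<3\gamma_2$. If $g\ge10$, then $c\le d_9-10\le g-2$. If $g\le9$, then $3c\le8\gamma-12\le4g-16\le3g-7$. So Lemma 6(i) applies. Lemma 7 and $k\ge\gamma+2$ give $c\ge\min\{d_9-9,\ (8\gamma-11)/3\}$, a contradiction.

**Proof of (b).** If (b) fails, then $c<3\gamma_2$ and $c\le d_8-10\le g-2$. Lemmas 6 and 7 give $c\ge\min\{d_8-9,\ 3\gamma-3\}$, a contradiction.

**Proof of (c).** Suppose (c) fails. Then $c\le2\gamma+1\le g$, and Lemma 6(ii) applies. If no rank $2$ subbundle has three sections, [PR] gives $c\ge d_{3s}-2s\ge d_9-6$, a contradiction. So some rank $2$ subbundle has three sections. By [PR], its degree is at least $d_2\ge\gamma+4$.

Let $F$ be a rank $2$ subbundle of maximal degree $f$, and put $M=E/F$. Then $f\ge\gamma+4$, $h^0(F)\le3$ and $h^0(M)\ge s$. If $h^1(M)\ge2$, then $c\ge(f-2)+\gamma\ge2\gamma+2$, a contradiction.

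Otherwise $\deg M\ge s+g-2$. Put $t=g-c\ge0$. Using [MS] for the lower bound on $f$, we get
$$\frac{4s-2t}3=\frac{2(d-g)}3\le f\le s+2-t .$$
Hence $s\le6-t$ and $f\le8<\gamma+4$, a contradiction. ∎

## 4. Proof of Theorem B

Let $\Gamma$ be a general curve of genus $9$. By Brill–Noether theory,
$$(d_1,d_2,d_4,d_8,d_9)(\Gamma)=(6,8,12,16,18).$$
Mukai constructed a stable bundle $E_0$ on $\Gamma$ of rank $3$ and degree $16$ with $h^0(E_0)=6$; see [Mu] and [LMN, Theorem 4.3].

Let $\pi:C\to\Gamma$ be a cyclic cover of prime degree $m$, with so many branch points that $g>9m+18m(m-1)$. By the Castelnuovo–Severi inequality, every function on $C$ of degree at most $18m$ comes from $\Gamma$. The same then holds for base-point-free linear series of degree at most $18m$. Hence
$$d_r(C)=m\,d_r(\Gamma)\qquad(r\le9).$$

In particular $\gamma\le6m-2$. On a curve that is neither hyperelliptic nor bielliptic, a series of degree at most $g-1$ computing $\gamma$ has degree at most $2\gamma+4$ [CM, Theorem C]. Such a series is base-point-free, so here it is the pullback of a $g^r_e$ on $\Gamma$. As $e\ge6$ and $e-r\ge5$,
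$$\gamma=me-2r=(m-2)e+2(e-r)\ge6m-2 .$$
Thus $\gamma=6m-2$. Since $d_4/2-2=\gamma$, we also have $\gamma_2=\gamma$.

The bundle $\pi^*E_0$ is semistable and has at least six sections. So $c=3\gamma_3\le16m-6$, and Lemma 6(i) applies to a bundle $E$ computing $\gamma_3$.

If $s\ge10$, Lemma 7 gives $c\ge18m-9>16m-6$. If no rank $2$ subbundle of $E$ has three sections, [PR] gives $c\ge18m-6$. Both are impossible. So $s\le9$ and some rank $2$ subbundle has exactly three sections. Its degree is at least $d_2$, and its quotient has at least $s$ sections. Therefore
$$c\ge d_2+d_{s-1}-2s\ge16m+m(s-3)-2s\ge16m-6 .$$
Hence $\gamma_3=16m/3-2=(8\gamma-2)/9=d_8/3-2$. ∎
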